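\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[nocompress]{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{cprob}{The Converse Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title{Levenshtein's Bound Is the Asymptotic Threshold\\ for Generic Algebras over a Fixed Alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of homogeneous relations in $q$ noncommuting variables is strongly free if it gives equality in the Golod--Shafarevich inequality. The strongly free sets of words of length $n$ are the non-overlapping codes, and Levenshtein's bound $c_nq^n\sim q^n/(en)$ holds for every strongly free family of degree $n$. Blackburn recently proved that for fixed $q$, codes miss this bound by a factor of $(q-1)/q$. We show that the loss disappears once linear combinations of words are allowed. More generally, we prove a two-sided converse of the Golod--Shafarevich theorem, up to a factor $1\pm\varepsilon$, for every fixed $q\ge2$ and every mixture of large degrees. Let $r(z)$ count the relations by degree. If $1-qz+(1+\varepsilon)r(z)$ has a root in $(0,1)$, then generic relations are strongly free. If $1-qz+(1-\varepsilon)r(z)$ has no such root, then they define a finite-dimensional algebra. The proof uses a criterion that deduces strong freeness from a single module, which we build from a non-overlapping code and an erasure code.
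\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\Sigma_q=\{0,1,\dots,q-1\}$, where $q\ge2$. A code $C\subseteq\Sigma_q^n$ is \emph{non-overlapping} if, for $0<i<n$, no word of length $i$ both begins a codeword and ends a codeword. Levenshtein~\cite{Lev70} showed that the largest size $S_n(q)$ of such a code satisfies
\begin{equation}\label{eq:lev}
S_n(q)\le c_nq^n,\quad\text{where}\quad c_n=\frac{(n-1)^{n-1}}{n^n}\sim\frac1{en}.
\end{equation}

This bound is a special case of a theorem in algebra. Let $K$ be a field, and let $F=K\langle\Sigma_q\rangle$ be the free associative algebra, whose elements are the linear combinations of words. A finite family $R$ of homogeneous elements of $F$ has \emph{type} $r(z)=\sum_{n\ge2}r_nz^n$ if it has $r_n$ members of degree $n$. Let $A=F/(R)$, and let $H_A(z)=\sum_N(\dim A_N)z^N$. The inequality of Golod and Shafarevich~\cite{GS64}, see~\cite[Section~2]{Ers12}, states that
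\begin{equation}\label{eq:gs}
\bigl(1-qz+r(z)\bigr)H_A(z)\ge1
\end{equation}
coefficient by coefficient. The family $R$ is \emph{strongly free} if equality holds. Anick~\cite{Ani82} introduced these families as the noncommutative counterpart of regular sequences. He showed that a minimal family of relations is strongly free exactly when $A$ has global dimension at most $2$, and that a subset of $\Sigma_q^n$ is strongly free exactly when it is non-overlapping.

Two necessary conditions follow. If $R$ is strongly free, then $1/(1-qz+r(z))$ has nonnegative coefficients, so $1-qz+r(z)$ has a positive root by Pringsheim's theorem. If $A$ is finite-dimensional, then evaluating~\eqref{eq:gs} shows that there is no positive root. The polynomial $1-qz+r_nz^n$ has a positive root exactly when $r_n\le c_nq^n$. So let $\widetilde S_n(q)$ be the largest size of a strongly free family of degree $n$, and let $\widetilde U_n(q)$ be the least number of relations of degree $n$ that define a finite-dimensional algebra. Then
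\begin{equation}\label{eq:chain}
S_n(q)\le\widetilde S_n(q)\le c_nq^n<\widetilde U_n(q).
\end{equation}
Asking how tight Levenshtein's bound is thus leads to the following problem.

\begin{cprob}
If $1-qz+r(z)$ has a positive root, is there a strongly free family of type $r$? If it has none, is there a family of type $r$ that defines a finite-dimensional algebra?
\end{cprob}

The problem goes back to Anick's work on generic algebras~\cite{Ani87}; see also the accounts in~\cite{Ers12,Smo13}.

\subsection{Prior Work}

For codes, the tightness of~\eqref{eq:lev} depends on the alphabet. When $I$ and $J$ partition $\Sigma_q$, the code $I^{n-1}J$ is non-overlapping, and Blackburn~\cite{Bla15} observed that one such code meets~\eqref{eq:lev} whenever $n$ divides $q$. Chee~\cite{Che26} proved Blackburn's conjecture that one of these codes is optimal for fixed $n$ and all large $q$. He also showed that $c_nq^n$ is the value of a real relaxation of the problem, and that no code attains it unless $n$ divides $q$. For fixed $q$ the loss is a constant factor, since Blackburn~\cite[Theorem~1]{Bla26} proved that
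\begin{equation}\label{eq:bla}
S_n(q)\le\Bigl(\frac{q-1}{qe}+O(n^{-1/4})\Bigr)\frac{q^n}{n}.
\end{equation}
The codes of Gilbert~\cite{Gil60} and Levenshtein~\cite{Lev64} show that this constant cannot be lowered.

The standard way to prove that a family is strongly free is Anick's criterion~\cite[Theorem~3.2]{Ani82}, which asks that its leading words be distinct and have no overlaps or inclusions. By~\eqref{eq:bla}, this method cannot approach $c_nq^n$ over a fixed alphabet.

Published work on the second question concerns mainly quadratic relations in many generators. Wisliceny constructed finite $p$-groups~\cite{Wis81} and finite-dimensional algebras~\cite{Wis90} with $q^2/4+O(q)$ relations. Iyudu and Shkarin improved the bound for algebras~\cite{IS12} and obtained asymptotically optimal results for each nilpotency index~\cite{IS17}. A related theorem of He, Li, Sun and Zhang~\cite{HLSZ19} on the quantum local lemma covers longer constraints, but it needs large alphabets and lets the constraints vary with the position. Words alone again do not suffice. A set of words that defines a finite-dimensional algebra meets every class of cyclic shifts, so it has at least $q^n/n$ elements.

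\subsection{Results}

We answer both questions up to a factor $1\pm\varepsilon$, for every fixed alphabet. The degrees must be large, but they may be arbitrarily many and arbitrarily far apart.

\begin{theorem}\label{thm:main}
For every $q\ge2$ and $\varepsilon\in(0,1)$ there is an $n_0$ such that the following hold for every polynomial $r(z)=\sum_{n\ge n_0}r_nz^n$ with nonnegative integer coefficients.
\begin{enumerate}
\item[(a)] If $1-qz+(1+\varepsilon)r(z)$ has a root in $(0,1)$, then there is a strongly free family of type $r$ over every field that is not algebraic over a finite field.
\item[(b)] If $1-qz+(1-\varepsilon)r(z)$ has no root in $(0,1)$, then over every field some family of type $r$ defines a finite-dimensional algebra.
\end{enumerate}
\end{theorem}

We prove part~(a) in Section~\ref{sec:below} and part~(b) in Section~\ref{sec:above}. Both conclusions pass to \emph{generic} families, those whose coefficients are algebraically independent over the prime field. Indeed, a generic family minimizes every $\dim A_N$ in its characteristic, and in case~(a) the inequality~\eqref{eq:gs} allows nothing smaller than $1/(1-qz+r(z))$. So in case~(a) the theorem determines the Hilbert series of the generic algebra exactly, in all degrees.

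Taking $r(z)=r_nz^n$ and using~\eqref{eq:chain} and~\eqref{eq:bla} gives the following.

\begin{corollary}\label{cor:one}
Fix $q\ge2$ and a field that is not algebraic over a finite field. As $n\to\infty$,
\[
\widetilde S_n(q)\sim\widetilde U_n(q)\sim\frac{q^n}{en},\quad\text{and}\quad\frac{\widetilde S_n(q)}{S_n(q)}\ge\frac q{q-1}-o(1).
\]
\end{corollary}

Thus binary strongly free families can be about twice as large as any binary non-overlapping code. Anick's criterion applies to no such family, whatever the monomial order and the choice of bases.

The construction behind part~(b) also works with commutators.

\begin{theorem}\label{thm:lie}
Under the hypothesis of Theorem~\ref{thm:main}(b), there is a nilpotent Lie ring with $q$ generators and at most $r_n$ defining relations of degree $n$ for each $n$. For every prime $p$ and every $f\ge1$, there is a finite $p$-group with a pro-$p$ presentation on generators $x_1,\dots,x_q$ whose relators are the $q$ powers $x_i^{p^f}$ and, for each $n$, at most $r_n$ products of commutators of length $n$.
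\end{theorem}

This is also sharp up to $\varepsilon$. By Vinberg's form of~\eqref{eq:gs}, see~\cite{Vin65} and~\cite[Sections~2 and~3]{Ers12}, a group with such a presentation is infinite if $1-qz+r(z)+qz^{p^f}$ has a root in $(0,1)$.

\subsection{Proof Strategy}

Both constructions start from the idea in~\cite{Gil60,Lev64,Bla15} of reserving some short words as markers. Suppose that a fraction $\sigma$ of the short words are markers. The words of length $n$ whose only marker is at the end then have density about $\sigma e^{-\sigma n}$, which is $1/(en)$ for $\sigma=1/n$. They do not form a non-overlapping code, because the beginning of one may complete a marker that started to its left.

For part~(a) we regard such a completion as an erasure. A relation is a linear combination of many words, and multiplying it by a left context erases some of its terms. Most contexts erase few terms, and an erasure code keeps the relations independent. A few contexts erase a constant fraction. For these we add reserve terms, with coefficients that are small in a valuation, so that they take effect only when they are needed. We do not compute the resulting algebra. We construct one module on which the relations act independently, and we show that one such module is enough.

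For part~(b) we let $\sigma$ increase in small steps until almost every word contains a marker. Each step needs its own set of about $\sigma e^{-\sigma n}q^n$ words. We add words from different steps together, so that one relation serves many steps, and a concave weight singles out the term that is needed at each step. The number of relations is then governed by the maximum of $\sigma e^{-\sigma n}$, which is Levenshtein's bound.

\section{Strongly Free Families and Their Modules}\label{sec:tools}

\subsection{Notation and Terminology}

We fix $q$ and $\varepsilon$. Decreasing $\varepsilon$ strengthens the theorems, so we assume $\varepsilon\le1/2$, and we put $\theta=\varepsilon/10$. The notations $O$ and $o$ refer to $n_0\to\infty$ and are uniform in $r$, and inequalities are asserted for sufficiently large $n_0$. We may assume $r\ne0$. Write
\[
\nu_n=r_nq^{-n}\quad\text{and}\quad\psi(s)=\sum_n\nu_ne^{sn},
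\]
so that
\begin{equation}\label{eq:subst}
1-qz+(1\pm\varepsilon)r(z)=(1\pm\varepsilon)\psi(s)-(e^s-1)\quad\text{for }z=e^s/q.
\end{equation}
The \emph{mass} of a family of words $w$ is $\sum_wq^{-|w|}$. We write $u^-$ for the word $u$ with its last letter deleted, and $t_+=\max(t,0)$.

Let $V$ be the span of the letters. An element $f\in F$ without constant term is uniquely $f=\sum_{x\in\Sigma_q}f_xx$. For an element $\mu$ of a right $F$-module $M$, put
\[
\mu*f=\sum_{x\in\Sigma_q}\mu f_x\otimes x\in M\otimes V.
\]

\subsection{A Criterion for Strong Freeness}

\begin{definition}
A right $F$-module $M$ is \emph{good} for $R$ if $Mf=0$ for all $f\in R$ and the map
\[
\partial_M\colon M^R\to M\otimes V,\qquad(\mu_f)_{f\in R}\mapsto\sum_{f\in R}\mu_f*f,
\]
is injective.
\end{definition}

For $A=F/(R)$, the standard sequence
\[
A^R\xrightarrow{\ \partial_A\ }A\otimes V\to A\to K\to0
\]
is exact, and counting dimensions in it gives~\eqref{eq:gs}. So $R$ is strongly free exactly when $A$ is good. The next proposition replaces $A$ by an arbitrary module.

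\begin{proposition}\label{prop:crit}
If some nonzero graded module is good for $R$, then $R$ is strongly free.
\end{proposition}

\begin{proof}
Among $A$-modules, goodness passes to submodules, direct products and extensions. If $M$ is a nonzero graded good module, then $F/\operatorname{Ann}M$ embeds in a product of copies of $M$, so it is good. Let $\mathfrak a$ be the intersection of all homogeneous two-sided ideals $\mathfrak b\supseteq(R)$ for which $F/\mathfrak b$ is good. Then $\mathfrak a\ne F$, and $B=F/\mathfrak a$ is good. We show that $\mathfrak a=(R)$.

Let $\widetilde B$ be a graded complement of $\mathfrak a$ in $F$, and let $W_0=\sum_{f\in R}\widetilde Bf$. Since $FV/\mathfrak aV=B\otimes V$, the injectivity of $\partial_B$ gives $W_0\cap\mathfrak aV=0$. Hence $\mathfrak aV$ has a graded complement $W=W_0\oplus W_1$ in $\mathfrak a$. In each degree $\mathfrak a_N=W_N\oplus(\mathfrak a_{N-1}\otimes V)$, so multiplication identifies $W\otimes F$ with $\mathfrak a$, and $W\otimes\mathfrak a$ with $\mathfrak a^2$. Moreover $(R)+\mathfrak a^2=W_0F+\mathfrak a^2$, because $\mathfrak aR\subseteq\mathfrak a^2$. Therefore
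\[
\mathfrak a/\bigl((R)+\mathfrak a^2\bigr)\cong W_1\otimes B
\]
is a direct sum of copies of $B$, and it is good. So $F/((R)+\mathfrak a^2)$ is an extension of good modules, and the definition of $\mathfrak a$ gives $\mathfrak a=(R)+\mathfrak a^2$. Since $\mathfrak a_0=0$, induction on the degree gives $\mathfrak a=(R)$.
\end{proof}

\section{Families Below the Bound}\label{sec:below}

This section proves Theorem~\ref{thm:main}(a). By~\eqref{eq:subst}, there is an $s>0$ with
\begin{equation}\label{eq:hypa}
(1+10\theta)\psi(s)\le e^s-1.
\end{equation}
For $n\ge n_0$ the function $e^{sn}/(e^s-1)$ increases on $s\ge1/(n_0-1)$. So we may take $s\le1/(n_0-1)$, and then $s=o(1)$. Put
\[
k=\bigl\lceil\tfrac23\log_q(1/s)\bigr\rceil,\quad m=2k,\quad h=\lfloor\sqrt k\rfloor,\quad D=s^{-7/6}.
\]

\subsection{Markers and Admissible Words}

Our markers are words of the Gilbert--Levenshtein form $1y10^k$ with $|y|\le k-2$. We need the following pairwise disjoint sets of them:
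\begin{itemize}
\item for $n<m$, a set $J_n$ of $r_n$ markers of length $n$;
\item for $m\le n\le D$, two sets $J_n$ and $J_n'$, each of $\lceil(1+3\theta)\nu_ne^{sn}q^m\rceil$ markers of length $m$;
\item one further marker $j_\infty$ of length $m$.
\end{itemize}
The markers in the sets $J_n'$ are \emph{reserve} markers, and the others are \emph{primary}. Since $Dq^{-m}=o(s)$ and $\theta\le1/20$, it follows from~\eqref{eq:hypa} that the primary markers have mass at most
\begin{equation}\label{eq:mass}
(1+3\theta)\psi(s)+(D+1)q^{-m}\le(1-4\theta)s.
\end{equation}
The reserve markers have no greater mass. In particular, every prescribed length is at least $\log_q(1/s)>k+2$, and the middle parts $y$ have mass at most $2sq^{k+2}\le1$. By Kraft's theorem we can choose these parts so that none is a suffix of another. Then no marker is a suffix of another.

The degrees above $D$ share the marker $j_\infty$, and we distinguish them by tags. If $d_1\cdots d_i$ is the binary expansion of $n$, let $\tau_n=100\,1d_1\,1d_2\cdots1d_i$. The factor $00$ occurs in $\tau_n$ only once, at its second letter, so no tag is a suffix of another. Define subsets of $\Sigma_q^n$ by
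\[
Y_n=\begin{cases}J_n,&n<m,\\ \Sigma_q^{n-m}J_n,&m\le n\le D,\\ \Sigma_q^{n-m-|\tau_n|}\tau_nj_\infty,&n>D,\end{cases}
\qquad
Y_n'=\begin{cases}\Sigma_q^{n-m}J_n',&m\le n\le D,\\ \emptyset,&\text{otherwise.}\end{cases}
\]
These sets are pairwise disjoint, and a word has at most one suffix in their union over all $n$.

\begin{definition}
A word is \emph{critical} if it ends in $10^{k-i}$ for some $i$ with $1\le i\le h$. A word is \emph{admissible} if it has no primary marker as a factor, and no prefix $au$ with $a$ critical and $u\in Y_n'$ for some $n$.
\end{definition}

Prefixes of admissible words are admissible, and the shortest inadmissible prefix of an inadmissible word ends in $0^k$. Hence, for every nonzero letter $x$, every tag $\tau_n$ and every marker $j$,
\begin{equation}\label{eq:safe}
\text{if $a$ is admissible, then so are $ax$, $a\tau_n$ and $aj^-$.}
\end{equation}

\subsection{Counting Continuations}

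\begin{lemma}\label{lem:cont}
Let $a$ be admissible and let $\ell\ge0$. The number of $v\in\Sigma_q^\ell$ with $av$ admissible is at least $e^{-\theta-(1-\theta)s\ell}q^\ell$ if $a$ is not critical, and at least half of this if $a$ is critical.
\end{lemma}

\begin{proof}
Suppose first that $a$ is not critical. Let $\ell_0=\lceil\theta/s\rceil$, and let $v$ be a uniformly random word of a given length at most $\ell_0$. If $av$ is inadmissible, then its shortest inadmissible prefix ends inside $v$ with a marker. There are three cases.

The marker may begin in $a$. It then ends at the $i$th letter of $v$ for some $i<m$, and $i>h$ because $a$ is not critical. Its last $h$ letters are zeros and lie in $v$, so this case has probability at most $mq^{-h}=o(1)$.

The marker may be primary and lie within $v$. By~\eqref{eq:mass}, this has probability at most $(1-4\theta)s\ell_0=\theta-4\theta^2+o(1)$.

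Finally, the marker may belong to some $J_n'$, lie within $v$, and end $n$ positions after a critical prefix. Since $n\ge m$, the occurrence of such a marker at a given position is independent of that prefix. In any word, the occurrences of $10^{k-h}$ are disjoint and each accounts for at most $h$ critical prefixes. So at most $h(\ell_0/(k-h)+2)=o(\ell_0)$ of any $\ell_0$ consecutive prefixes are critical. Summing over positions and over $n$, this case has probability at most $s\cdot o(\ell_0)=o(1)$.

If $|v|=\ell_0$, then $av$ is critical with probability at most $q^{-(k-h)}=o(1)$. Hence with probability at least
\[
1-\theta+4\theta^2-o(1)\ge e^{-(1-\theta)\theta},
\]
the word $av$ is admissible, and is not critical if $|v|=\ell_0$. A word of length $\ell$ consists of at most $s\ell/\theta+1$ blocks, all of length $\ell_0$ except for a possibly shorter last one. Applying the estimate block by block proves the first claim.

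If $a$ is critical and $\ell\ge1$, then $ax$ is admissible and not critical for each of the $q-1\ge q/2$ nonzero letters $x$. The first claim for these words gives the second. The case $\ell=0$ is trivial.
\end{proof}

For an admissible word $a$, define
\[
X_{a,n}=\begin{cases}\{u\in Y_n:au^-\text{ is admissible}\},&\text{if $a$ is not critical,}\\ \{u\in Y_n\cup Y_n':au^-\text{ is admissible}\},&\text{if $a$ is critical.}\end{cases}
\]

\begin{lemma}\label{lem:X}
For every admissible $a$ and every $n$, we have $|X_{a,n}|\ge r_n$.
\end{lemma}

\begin{proof}
We use~\eqref{eq:safe} and Lemma~\ref{lem:cont}. For $n<m$ we have $X_{a,n}=J_n$. For $m\le n\le D$, a critical word has twice as many markers available, which makes up for the factor $1/2$ in Lemma~\ref{lem:cont}. So in both cases
\[
|X_{a,n}|\ge e^{-\theta-sn}q^{n-m}|J_n|\ge(1+3\theta)e^{-\theta}r_n\ge r_n.
\]
For $n>D$ we have $sn\ge n^{1/7}$ and $q^{m+|\tau_n|}\le n^{O(1)}$, and $r_n\le e^{-sn}q^n$ by~\eqref{eq:hypa}. Hence
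\[
|X_{a,n}|\ge\tfrac12e^{-\theta}\,e^{\theta sn}q^{-m-|\tau_n|}\cdot e^{-sn}q^n\ge r_n.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(a)}

The field $K$ contains $\mathbb Q$ or a rational function field $\mathbb F_p(t)$. Hilbert series do not change under field extension, so we may assume that $K$ is one of these fields. Localizing $\mathbb Z$ or $\mathbb F_p[t]$ at a suitable prime $\eta$ gives a discrete valuation ring $\mathcal O$, with fraction field $K$, whose residue field has at least $q^{\deg r}$ elements. For each $n$ with $r_n>0$, choose elements $\xi_u\in\mathcal O$, for $u\in\Sigma_q^n$, that are distinct modulo $\eta$. Let $R$ consist of the relations
\begin{equation}\label{eq:rel}
f_{n,i}=\sum_{u\in Y_n}\xi_u^{\,i}\,u+\eta\sum_{u\in Y_n'}\xi_u^{\,i}\,u,\qquad0\le i<r_n.
\end{equation}
The matrix $(\xi_u^{\,i})$ generates a Reed--Solomon code: any $r_n$ of its columns are independent modulo $\eta$.

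\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We construct a graded right $\mathcal O\langle\Sigma_q\rangle$-module $M$ that is good for $R$, and in which $M_N$ is the free $\mathcal O$-module on the admissible words of length $N$. For every admissible word $a$ and letter $x$, the action will satisfy
\begin{equation}\label{eq:act}
a\cdot x\equiv\begin{cases}ax,&\text{if $ax$ is admissible,}\\0,&\text{otherwise}\end{cases}\pmod\eta.
\end{equation}
The empty word is admissible, so $M\otimes_{\mathcal O}K\ne0$, and the theorem then follows from Proposition~\ref{prop:crit}.

Suppose that the action is defined up to $M_{N-1}$ and satisfies~\eqref{eq:act}. Let $E=M_{N-1}\otimes V$, where $V$ now denotes the $\mathcal O$-span of the letters. We identify the natural basis of $E$ with the words $w$ of length $N$ for which $w^-$ is admissible. Let $Q=\bigoplus_{f\in R}M_{N-\deg f}$, with $M_i=0$ for $i<0$. The map $\partial\colon Q\to E$ is already defined. We must show that it is injective, and we must find an action map $\pi\colon E\to M_N$ that satisfies~\eqref{eq:act} and $\pi\partial=0$.

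By~\eqref{eq:act}, for admissible $a$ and nonempty $u$ with $|au|=N$,
\begin{equation}\label{eq:star}
a*u\equiv\begin{cases}au,&\text{if $au^-$ is admissible,}\\0,&\text{otherwise}\end{cases}\pmod\eta.
\end{equation}
Let $E_1$ be spanned by the elements $a*j$ with $a$ admissible, $j$ a primary marker and $|aj|=N$. By~\eqref{eq:safe} and~\eqref{eq:star}, these elements reduce bijectively to the basis words that end in a primary marker. Hence
\[
E=E_0\oplus E_1\oplus E_2,
\]
where $E_0=M_N$ is spanned by the admissible words, and $E_2$ by the inadmissible basis words that do not end in a primary marker.

The two sums in~\eqref{eq:rel} give $\partial=\Phi+\eta\Psi$. Every $u\in Y_n$ has the form $vj$ with $j$ primary, and $a*u=(a\cdot v)*j$. So $\Phi(Q)\subseteq E_1$ holds exactly, and not only modulo $\eta$. Writing $\Psi_i$ for the component of $\Psi$ in $E_i$, the three components of $\partial$ are
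\[
\partial=(\eta\Psi_0,\ \partial_1,\ \eta\Psi_2),\quad\text{where}\quad\partial_1=\Phi+\eta\Psi_1.
\]

We now reduce modulo $\eta$, and indicate this by bars. The space $\overline Q$ is a direct sum of blocks of dimension $r_n$, one for each pair $(a,n)$ with $a$ admissible and $|a|=N-n$. By~\eqref{eq:star}, the maps $\overline\Phi$ and $\overline\Psi$ send this block into the spans of the basis words $au$ with $u\in Y_n$ and $u\in Y_n'$, respectively. Such a word determines $(a,n)$, so different blocks involve different words. We apply Lemma~\ref{lem:X} and the independence of any $r_n$ columns. If $a$ is not critical, then $\overline\Phi$ is injective on the block. If $a$ is critical, then $(\overline\Phi,\overline\Psi)$ is injective on the block, and $\overline\Psi$ maps it into $\overline E_2$ by the definition of admissibility. Since $\overline\partial_1=\overline\Phi$, we conclude that
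\begin{equation}\label{eq:ker}
\ker\overline\partial_1\subseteq\ker\overline\Psi_0\quad\text{and}\quad\ker\overline\partial_1\cap\ker\overline\Psi_2=0.
\end{equation}

The second statement shows that $(\partial_1,\Psi_2)\colon Q\to E_1\oplus E_2$ has a left inverse over the local ring $\mathcal O$. In particular $\partial$ is injective. The first statement gives linear maps $\alpha\colon E_1\to E_0$ and $\Xi\colon Q\to E_0$ with $\Psi_0=\alpha\partial_1+\eta\Xi$. Using the left inverse, write $\Xi=\alpha'\partial_1+\beta\Psi_2$. Define
\[
\pi(e_0,e_1,e_2)=e_0-\eta(\alpha+\eta\alpha')e_1-\eta\beta e_2.
\]
Then $\pi\partial=\eta(\Psi_0-\alpha\partial_1-\eta\Xi)=0$. Modulo $\eta$, the map $\pi$ fixes the admissible words and annihilates the other basis words, which is~\eqref{eq:act}. This completes the induction.
\end{proof}

\section{Families Above the Bound}\label{sec:above}

This section proves Theorems~\ref{thm:main}(b) and~\ref{thm:lie}. It is independent of Section~\ref{sec:below}, and we choose new markers and parameters. We work over $\mathbb Z$, either in $\mathbb Z\langle\Sigma_q\rangle$ or in the free Lie ring inside it. For a word $v=v_1\cdots v_i$, let $v\circ y$ mean $vy$ in the first case and $[v_1,[v_2,\dots,[v_i,y]\dots]]$ in the second. In both cases this is a left action of $\mathbb Z\langle\Sigma_q\rangle$.

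We use three standard facts about Lyndon words~\cite{Reu93}. A Lyndon word does not overlap itself. There are at least $q^i/(2i)$ Lyndon words of length $i$. For each Lyndon word $w$ there is a Lie element $[w]$ equal to $w$ plus an integer combination of lexicographically larger rearrangements of $w$.

\subsection{Chain Relations}

Fix integers $T\ge1$ and $n_*\ge2$, and a finite set of \emph{markers}. Each marker $j$ has a Lyndon word $w_j$, a \emph{rank} $\rho(j)\in\{1,\dots,T\}$, and a \emph{target} degree $n(j)\ge|w_j|$. Different markers may have the same word. We introduce a \emph{symbol} $z_j$ of degree $|w_j|$ that stands for $[w_j]$. A \emph{monomial} is a formal product, or in the Lie case a formal iterated bracket, of letters and symbols. Let $\wt$ be the Hamming weight, extended additively to monomials by $\wt(z_j)=\wt(w_j)$. For a monomial $\mu$ and real $t$, put
\[
\varphi_\mu(t)=\wt(\mu)-\sum_{z_j\text{ in }\mu}\bigl(t-\rho(j)\bigr)_+,
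\]
where symbols are counted with multiplicity. This function is concave.

For a word $u$, let $d(u)$ be the least rank of a marker whose word occurs in $u$, and let $\widehat u$ be $u$ with one such occurrence replaced by its symbol. If there is none, let $d(u)=T+1$ and $\widehat u=u$. By the triangular form of $[w]$, every word $u$ is an integer combination of the elements $\widehat v$, where $v$ runs over the rearrangements of $u$.

\begin{definition}
A \emph{piece} of degree $n$ is a pair $(u,j)$ with $n(j)=n=|uw_j|$ and $\rho(j)\le d(u)$. Its \emph{height} is $\wt(uw_j)+\rho(j)$, and its \emph{interval} is $[\rho(j),d(u)+1]$. A \emph{chain} is a set of pieces with the same degree, the same height and pairwise disjoint intervals.
\end{definition}

Partition the pieces into as few chains as possible. We impose the \emph{chain relations} and the \emph{closing relations}
\begin{align}
\sum_{(u,j)\in\mathcal C}\widehat u\circ z_j&=0,&&\text{for each chain $\mathcal C$ of the partition,}\label{eq:chainrel}\\
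u\circ x&=0,&&\text{for $x\in\Sigma_q$ and $u\in\Sigma_q^{n_*-1}$ with $d(u)=T+1$.}\label{eq:close}
\end{align}
Combining monomials that have disjoint intervals is the idea behind the quadratic relations in~\cite{Wis90,IS12}.

\begin{lemma}\label{lem:rewrite}
Let $\mu=u\circ z_j$ with $|uw_j|=n(j)$ and $\rho(j)\le t\le T+1$, or let $\mu=u\circ x$ with $ux\in\Sigma_q^{n_*}$, $x\in\Sigma_q$ and $t=T+1$. Modulo~\eqref{eq:chainrel} and~\eqref{eq:close}, $\mu$ is an integer combination of monomials $\mu'$ of the same degree, each with at most two symbols, such that $\varphi_{\mu'}(t)\le\varphi_\mu(t)-1$.
\end{lemma}

\begin{proof}
Write $u$ as a combination of elements $\widehat v$ with $\wt(v)=\wt(u)$. The terms with $d(v)\le t-1$ already have the required form. In the second case the other terms are closing relations.

In the first case, let $d(v)>t-1$. Then $(v,j)$ is a piece whose interval contains $t$. If $H$ is its height, then $\varphi_\mu(t)=H-t$. The chain relation expresses $\widehat v\circ z_j$ through the monomials $\mu'=\widehat{v'}\circ z_{j'}$ of the other pieces in its chain. These also have height $H$, so
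\[
\varphi_{\mu'}(t)=H-\rho(j')-\bigl(t-\rho(j')\bigr)_+-\bigl(t-d(v')\bigr)_+=H-t-\operatorname{dist}\bigl(t,[\rho(j'),d(v')]\bigr).
\]
The distance is at least $1$, since the intervals in a chain are disjoint and have integer endpoints.
\end{proof}

\begin{proposition}\label{prop:nil}
In both the associative case and the Lie case, there is an $N$ such that every monomial of degree $N$ vanishes modulo~\eqref{eq:chainrel} and~\eqref{eq:close}.
\end{proposition}

\begin{proof}
Let $\Delta$ be the maximum of $n_*$ and the targets. In each case we define a potential on the finitely many monomials of degree $N$. We take a monomial $\mu$ of least potential among those that are nonzero in the quotient, and we reach a contradiction by writing it as a combination of monomials of smaller potential.

In the associative case, let $N=3\Delta(T+1)$. If a symbol $z_j$ ends a prefix of degree $i$, its \emph{time} is $t=i/(3\Delta)$ and its \emph{cost} is $(t-\rho(j))_+$. It is \emph{active} if $t\ge\rho(j)$. The potential is the weight minus the total cost. Expanding an inactive symbol into letters preserves the potential, so we may assume that $\mu$ has only active symbols. If it has any, let $z_j$ be the first, and let $t$ be its time. Since $t\ge1$, it ends a factor $uz_j$ of degree $n(j)$, to which we apply Lemma~\ref{lem:rewrite}. If $\mu$ has no symbol, we apply the lemma to its last $n_*$ letters, with $t=T+1$. Each new monomial has at most two new symbols, and their times are at least $t-1/3$. So the potential drops by at least $1-2/3$.

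In the Lie case, let $\Lambda=\Delta+2$ and $N=(2\Lambda^2T+1)\Delta$. The potential of $\mu$ is the maximum over $y\in\mathbb R$ of
\[
G_\mu(y)=\varphi_\mu(y)-\Lambda^2(y-T-1)^2.
\]
It is attained at a unique $t\in[1,T+1]$, and concavity of $\varphi_\mu$ gives $G_\mu(y)\le G_\mu(t)-\Lambda^2(y-t)^2$. Suppose that $\varphi_{\mu'}(t)\le\varphi_\mu(t)-1$, and that the symbols of $\mu'$ arise from those of $\mu$ by at most $\Lambda$ insertions and deletions. Then
\[
G_{\mu'}(y)\le G_\mu(t)-1+\Lambda|y-t|-\Lambda^2(y-t)^2\le G_\mu(t)-\tfrac34
\]
for all $y$. So it suffices to write $\mu$ as a combination of such monomials $\mu'$.

If $\mu$ has no symbol, then $t=T+1$, and $\mu$ is a combination of monomials $v\circ(u\circ x)$ in the same letters with $|ux|=n_*$. Lemma~\ref{lem:rewrite} applies to these.

Otherwise, the one-sided derivatives of $G_\mu$ at $t$ give
\[
\#\{\text{symbols of rank}<t\}\le2\Lambda^2(T+1-t)\le\#\{\text{symbols of rank}\le t\}.
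\]
The first inequality excludes $t=T+1$, and the second then provides a symbol of rank at most $t$. Select one occurrence of it, together with all occurrences of symbols of rank less than $t$. At most $2\Lambda^2T+1$ entries of $\mu$ are selected. Brackets of unselected entries act as combinations of products of the derivations defined by those entries. So, as in Lazard elimination~\cite{Reu93}, $\mu$ is a combination of iterated brackets of factors $v\circ z_j$, where $z_j$ is selected, $v$ is a word in unselected entries, and each entry of $\mu$ is used once.

By the choice of $N$, each such bracket has a factor of degree at least $\Delta$. In this factor, expand the symbols of $v$ that meet its last $n(j)-|w_j|$ positions, counted by degree. There are fewer than $\Delta$ of them and their ranks are at least $t$, so the value of $\varphi$ at $t$ is unchanged. Lemma~\ref{lem:rewrite} now applies. It deletes $z_j$ and inserts at most two symbols, so the resulting monomials have the required form.
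\end{proof}

\subsection{Choice of the Markers}

Assume the hypothesis of Theorem~\ref{thm:main}(b). By~\eqref{eq:subst},
\begin{equation}\label{eq:hypb}
(1-10\theta)\psi(s)>s\quad\text{for }0\le s\le1/2.
\end{equation}
If some $\nu_n\ge1$, we simply impose all $q^n$ relations $u\circ x=0$ of degree $n$. So assume that $\nu_n<1$ for all $n$. Let $\gamma>0$ be the largest number such that
\begin{equation}\label{eq:gamma}
\theta\nu_n\le e^{-\gamma(n-1)}\quad\text{for all }n,
\end{equation}
and let $n_*$ be a degree for which equality holds. Then $n_*-1\ge1/\gamma$. For $s=\min(\gamma,1)/2$, the inequalities~\eqref{eq:hypb} and~\eqref{eq:gamma} give $s<(e/\theta)\sum_{n\ge n_0}e^{-sn}$, which forces $\gamma=o(1)$. Put $\omega=\ln(1/\gamma)$ and
\[
m=\lceil5\omega\rceil,\quad\ell=\lceil\omega^2\rceil,\quad T=\lceil\omega^3\rceil,\quad L=\lceil\gamma^{-1/2}\rceil,\quad D=\frac{\omega^2}\gamma,\quad\delta=\frac{(1+2\theta)\gamma}T.
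\]
Then $\delta D=o(1)$, $T\delta L=o(1)$ and $Dq^{-m}=o(\delta)$. For integers $1\le t\le T$, let
\[
\kappa_n(t)=(1-2\theta)\nu_ne^{(1-3\theta)t\delta n}.
\]
For $n<m$ we take $r_n$ markers with target $n$, length $n$ and rank $1$. For $m\le n\le D$ we take markers with target $n$ and length $m$, exactly $\lfloor\kappa_n(t)q^m\rfloor$ of which have rank at most $t$.

Let $\sigma_t$ be the mass of the markers of rank at most $t$, and let $s=(1-3\theta)t\delta\le(1-\theta)\gamma$. By~\eqref{eq:gamma}, the degrees above $D$ contribute $O(\gamma^{-1}e^{-\theta\omega^2})=o(\delta)$ to $\psi(s)$. Since $\kappa_n(t)\le\nu_n$ for $n<m$, it follows from~\eqref{eq:hypb} that
\begin{equation}\label{eq:sigma}
\sigma_t\ge(1-2\theta)\psi(s)-o(\delta)\ge\frac{1-5\theta}{1-10\theta}\,t\delta-o(\delta)\ge t\delta.
\end{equation}

\begin{lemma}\label{lem:blocks}
The words $w_j$ can be chosen so that for each $t\in\{1,\dots,T\}$ there is a set $\mathcal B_t\subseteq\Sigma_q^\ell$, of mass between $(1-\theta)t\delta\ell$ and $t\delta\ell$, all of whose words $v$ satisfy $d(v)\le t$.
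\end{lemma}

\begin{proof}
For a uniformly random $v\in\Sigma_q^\ell$, let $Z_t$ count the pairs $(j,i)$ such that $\rho(j)\le t$, $1\le i\le\ell-m$, and $w_j$ occurs in $v$ starting at position $i$. Its mean is $e_t=(\ell-m)\sigma_t$ for every choice of the words.

Choose the $w_j$ independently and uniformly among the Lyndon words of the prescribed lengths. Averaged over this choice, two distinct pairs $(j,i)$ and $(j',i')$ are both counted with probability at most $4m^2q^{-|w_j|-|w_{j'}|}$. For $j\ne j'$ this follows by conditioning on $v$ and using the lower bound on the number of Lyndon words. For $j=j'$, overlapping occurrences are impossible, and disjoint ones are independent given $w_j$. So some choice of the words has $\sum_t\mathbb E[Z_t(Z_t-1)]/e_t^2\le4m^2T$. For this choice, the Cauchy--Schwarz inequality gives
\[
\Pr(Z_t>0)\ge\frac{e_t}{1+4m^2Te_t}\ge(1-o(1))\,t\delta\ell.
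\]
The last step uses~\eqref{eq:sigma}, the monotonicity of the fraction in $e_t$, and $m^2T^2\delta\ell=o(1)$. Since $q^{-\ell}=o(\delta)$, a suitable subset of $\{v:Z_t>0\}$ serves as $\mathcal B_t$.
\end{proof}

\subsection{Counting the Relations}

\begin{lemma}\label{lem:count}
With these markers, there are at most $r_n$ relations~\eqref{eq:chainrel} and~\eqref{eq:close} of degree $n$, for every $n$.
\end{lemma}

\begin{proof}
The word $u$ in a closing relation contains $\lfloor(n_*-1)/\ell\rfloor$ disjoint blocks of length $\ell$, none in $\mathcal B_T$. Since $\ell=o(n_*)$, the number of closing relations is at most
\[
q^{n_*}\exp\bigl(-(1-\theta)(1+2\theta)\gamma(n_*-1-\ell)\bigr)\le q^{n_*}e^{-\gamma(n_*-1)}=\theta r_{n_*}.
\]
There are no pieces of degree above $D$. For $n\le2L$ we have $n\ne n_*$ and $\kappa_n(T)\le\nu_n$, so there are at most $r_n$ pieces and no closing relations. It remains to show that there are at most $(1-\theta)r_n$ chains of degree $n$ when $2L<n\le D$.

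Divide each $u\in\Sigma_q^{n-m}$ into an initial segment of length at least $L$, followed by $b=\lfloor(n-m-L)/\ell\rfloor$ blocks of length $\ell$. Then $b\ell\ge n-2L$. For $1\le t\le T$, let $\Omega_t$ be the set of pairs $(u,j)$ such that $n(j)=n$, $\rho(j)\le t$, and no block of $u$ lies in $\mathcal B_{t-2}$, where $\mathcal B_{-1}=\mathcal B_0=\emptyset$. Every piece of degree $n$ whose interval contains $t$ lies in $\Omega_t$. Moreover
\begin{equation}\label{eq:omega}
|\Omega_t|\le q^n\kappa_n(t)e^{-(1-\theta)(t-2)\delta(n-2L)}\le(1-2\theta)r_ne^{2\delta D+2T\delta L}=(1-2\theta+o(1))r_n.
\end{equation}

Let $P_t$ be the distribution of the height $\wt(uw_j)+\rho(j)$ for a uniformly random pair in $\Omega_t$. Let $P$ be the distribution of $\wt(u')$ for a uniformly random $u'\in\Sigma_q^{n-m}$. We can generate $u$ from $u'$ by resampling each block that lies in $\mathcal B_{t-2}$ from the complement of that set, and then choose $j$ independently. On average at most $DT\delta$ blocks change. So the height and $\wt(u')$ differ on average by at most $\ell DT\delta+m+T=O(\omega^4)$. Both contain the weight of the first $L$ letters as a summand, and this summand is independent of everything else. It is binomial, so shifting it by $1$ changes its distribution by $O(L^{-1/2})$ in the $1$-norm. Hence
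\begin{equation}\label{eq:tv}
\|P_t-P\|_1=O(\omega^4L^{-1/2})=o(1/T).
\end{equation}

By greedy coloring, the least number of classes of pairwise disjoint intervals into which a finite family of closed intervals can be partitioned is the largest number of intervals through one point. This maximum is attained at a left endpoint, which here lies in $\{1,\dots,T\}$. So the number of chains of degree $n$ is at most
\[
\sum_H\max_t|\Omega_t|P_t(H)\le\Bigl(\max_t|\Omega_t|\Bigr)\Bigl(1+\sum_{t=1}^T\|P_t-P\|_1\Bigr)\le(1-\theta)r_n,
\]
by~\eqref{eq:omega} and~\eqref{eq:tv}.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main}(b) and~\ref{thm:lie}}

\begin{proof}
By Proposition~\ref{prop:nil} and Lemma~\ref{lem:count}, there are an associative ring and a Lie ring, each with $q$ generators and at most $r_n$ relations of degree $n$, that vanish in some degree $N$. They are generated in degree $1$, so they vanish in all higher degrees. This gives the first statement of Theorem~\ref{thm:lie}. Tensoring the associative ring with $K$ and adding relations until the type is $r$ gives Theorem~\ref{thm:main}(b).

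Each Lie relation of degree $n$ is an integer combination of brackets of $n$ letters. Replace it by the corresponding product of group commutators, and let $G$ be the pro-$p$ group defined by these relators and the powers $x_i^{p^f}$. For every finite continuous quotient of $G$, the Lie ring of its lower central series is a quotient of our Lie ring. So this finite $p$-group has class less than $N$. Its $i$th lower central factor has at most $q^i$ generators and exponent dividing $p^f$. The orders of these quotients are therefore bounded, and $G$ is finite.
\end{proof}

\section{Conclusion}

Over every fixed alphabet, generic relations of large degree pass from global dimension $2$ to finite dimension within a factor $1+o(1)$ of the Golod--Shafarevich threshold, which for a single degree is Levenshtein's bound. The factor $(q-1)/q$ by which non-overlapping codes miss that bound is thus caused entirely by the restriction to words. Our proofs need the slack $\varepsilon$, so they do not settle the exact Converse Problem. In particular, we do not know whether $\widetilde S_n(q)=\lfloor c_nq^n\rfloor$ over $\mathbb C$ for all $n$ and $q$. We also leave open whether Theorem~\ref{thm:main}(a) holds over finite fields, where the valuation used in~\eqref{eq:rel} is not available.

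\end{document}
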